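\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\newtheorem{remk}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dL}{\Delta_L}
\newcommand{\dF}{\Delta_F}
\newcommand{\Green}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Determinants of conical Laplacians]{Krein formula and determinants for all self-adjoint extensions of conical Laplacians}
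\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a comparison formula for the determinants of all self-adjoint extensions of a semibounded Laplace-type operator on a compact manifold with isolated conical singularities. Logarithmic singularities are allowed, the dimension is arbitrary, and the cones need not be exact. The ratio of determinants is also obtained without $\zeta$-regularization, as the constant in an asymptotic formula for products of eigenvalues. On a Riemann surface the result holds whenever the conformal factor is continuous at the conical points, and it can fail when that factor is only bounded. There we express the ratio through the prime form, for every extension and with zero modes included.
\end{abstract}

\maketitle

\section{Introduction}

On a manifold with conical points, the Laplacian has a well-defined spectrum only after one has said which singularities its eigenfunctions may have. The Friedrichs extension $\dF$ is the least singular choice, and on surfaces its determinant is well understood (see \cite{KK,Kok,Kal}). The other self-adjoint extensions $\dL$ form a finite-dimensional family. One therefore looks for a finite-dimensional formula comparing their determinants with that of $\dF$.

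Loya, McDonald and Park \cite{LMP} treated scale-invariant extensions by surgery. Kirsten, Loya and Park \cite{KLP1,KLP2} showed that the zeta function of a general extension may contain a term in $s\ln s$. They defined a determinant by subtracting this term and computed it on a bounded exact cone, where variables separate. For a closed Euclidean surface with conical singularities, Hillairet and Kokotov \cite{HK} introduced the $S$-matrix and a finite determinant $D(\la)=\det(P+QS(\la))$, and proved
\begin{equation}\label{eq:HK}
{\det}^*_\zeta(\dL)=e^{-\Gamma}D^*(0)\,{\det}^*_\zeta(\dF).
\end{equation}
Here $\Gamma$ is the constant term of $\ln D$ at $-\infty$, and the extension must be \emph{regular}, meaning that its domain contains no logarithms. One puncture on a smooth manifold of dimension $2$ or $3$ was treated in \cite{AHK}, and Kokotov and Lagota \cite{KL} studied $S(\la)$ at $\la=0$ on polyhedral surfaces. More recently Liou \cite{Liou} obtained a comparison formula for radial conical metrics with angles in $2\pi\mathbb N$, under a regularity hypothesis on the zeta functions. Resolvent trace expansions for general domains of cone operators with smooth coefficients are due to Gil, Krainer and Mendoza \cite{GKM}.

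We remove the restrictions on the extension, on the dimension and on the shape of the cone, and we assume nothing about zeta functions. The operators considered are the \emph{conical Laplacians} of Definition \ref{def:con}. They include the Laplacian of every conformal metric $e^{2\varphi}|z|^{2b-2}|dz|^2$ with $b>0$ and $\varphi$ continuous at the conical points, as well as scalar and Hodge Laplacians of metrics $dr^2+r^2h(r)$ in any dimension.

An extension is described by a subspace $V\subset\C^N$ of admissible singular parts and a Hermitian operator $B$ on $V$. We set $D(\la)=\det_V(B-\Pi S(\la))$, where $\Pi$ is the orthogonal projection onto $V$. Three numbers $\alpha\ge0$, $\ell\in\{0,1,\dots\}$ and $\kappa>0$, depending only on $V$ and on the exponents of the singularities, are given explicitly in \eqref{eq:inv}. In particular, $\ell$ is the dimension of the space of \emph{purely} logarithmic elements of $V$. Below, $\gamma$ is Euler's constant, a prime on a product means that zero factors are omitted, $0^{-s}=0$, and $\la^{-s}=e^{-i\pi s}|\la|^{-s}$ for $\la<0$.

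\begin{theorem}\label{thm:main}
Let $\dL$ be any self-adjoint extension of a conical Laplacian. Let $\la_1\le\la_2\le\dots$ and $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $\dL$ and $\dF$, and let $d=\dim\ker\dL-\dim\ker\dF$. Then $D^*(0):=\lim_{\la\to0}(-\la)^{-d}D(\la)$ is finite and nonzero, and the following hold.
\begin{enumerate}
\item[(i)] $D(-t)\sim\kappa\,t^\alpha(\ln t)^\ell$ as $t\to+\infty$.
\item[(ii)] The eigenvalues satisfy
\[
\lim_{k\to\infty}\ \mu_k^{\alpha}(\ln\mu_k)^{\ell}\ \frac{\prod'_{i\le k}\la_i}{\prod'_{i\le k}\mu_i}=\frac{D^*(0)}{\kappa}.
\]
\item[(iii)] The series $Z(s)=\sum_k(\la_k^{-s}-\mu_k^{-s})$ converges for $\Re s>0$, it tends to $\alpha-d$ as $s\downarrow0$, and
\[
{\det}^*_\zeta(\dL,\dF):=\exp\Big(-\lim_{s\downarrow0}\frac{d}{ds}\big[Z(s)+\ell s\ln s\big]\Big)=\frac{e^{\gamma\ell}}{\kappa}\,D^*(0).
\]
\item[(iv)] If the conical Laplacian is H\"older, then $Z$ continues holomorphically to a neighbourhood of $0$ if and only if $\ell=0$.
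\end{enumerate}
\end{theorem}

Suppose that $\zeta(s,\dF)$ continues meromorphically to a neighbourhood of $\{\Re s\ge0\}$, with at most a simple pole at $0$. This is so for Euclidean surfaces \cite{Ch,Kok}. Then both determinants exist in the sense of \cite{KLP2}, and (iii) reads
\[
{\det}^*_\zeta(\dL)=e^{\gamma\ell}\kappa^{-1}D^*(0)\,{\det}^*_\zeta(\dF).
\]
Regular extensions have $\ell=0$, so this contains \eqref{eq:HK} and identifies $e^{\Gamma}$ as $\kappa$. Statement (ii) involves no convention about zeta functions and implies (iii). To our knowledge it is new even for regular extensions on Euclidean surfaces.

A second question, raised in \cite{HK}, is whether these determinants can be expressed through holomorphic invariants of the underlying Riemann surface. Theorem \ref{thm:surf} does this for every extension. The factor $D^*(0)$ is computed from a finite Hermitian matrix of derivatives of the prime form, together with the area and the Gram determinant of the zero modes.

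The use of Krein's formula and of the $S$-matrix follows \cite{HK}. Two other ingredients give the present generality. An energy estimate shows that $-S(-t)$ is asymptotic, as a positive form, to its model on the exact cone, so that no cancellation can occur in $D(-t)$. A Tauberian theorem then passes from $D(-t)$ to the eigenvalues, using only the leading term.

\subsection*{Organization of the paper}
Section 2 defines conical Laplacians. Section 3 describes their self-adjoint extensions and the $S$-matrix. Section 4 studies $S(\la)$ as $\la\to-\infty$ and as $\la\to0$. In Section 5 we prove the two theorems, work out examples, and show that continuity of the conformal factor cannot be replaced by boundedness.

\section{Manifolds with conical singularities}

\subsection{Conical Laplacians}
Let $X_0$ be a smooth Riemannian manifold of dimension $n\ge2$, without boundary, which is the union of a compact set and an end $(0,r_0)_r\times Y$. The closed Riemannian manifold $Y$ has one component for each conical point. Let $\Delta=\nabla^*\nabla+W$ act on compactly supported smooth sections of a Hermitian bundle over $X_0$, where $\nabla$ is a unitary connection and $W$ is a smooth self-adjoint endomorphism. Over the end, the bundle is pulled back from $Y$.

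On the end we put $x=-\ln r\in(x_0,\infty)$ and represent a section $u$ by the function $x\mapsto r^{n/2-1}u$ with values in $L^2(Y)$. This function is again denoted by $u$, and a prime denotes $\partial_x$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $L^2(Y)$, and $\ip\cdot\cdot$ and $\|\cdot\|$ for those of $L^2(X_0)$. Given a Laplace-type operator $T\ge0$ on $Y$, we set
\[
|u|_1^2=|u'|^2+|(1+T)^{1/2}u|^2,\qquad
a_0(u,v)=\int\big[(u',v')+(T^{1/2}u,T^{1/2}v)\big]dx .
\]

\begin{defn}\label{def:con}
We call $\Delta$ a \emph{conical Laplacian} if there are $T\ge0$ and $\eps\in(0,1)$ such that, for sections compactly supported in the end,
\[
\ip uv=\int e^{-2x}(mu,v)\,dx,\qquad a(u,v):=\ip{\Delta u}v=a_0(u,v)+q(u,v),
\]
where
\begin{enumerate}
\item $m$ is a positive function which tends to $1$, uniformly on $Y$, as $x\to\infty$;
\item $q(u,v)=\int q_x(u,v)\,dx$, where $q_x$ is a Hermitian form in the pair $(u(x),u'(x))$ and $|q_x(u,v)|\le Ce^{-\eps x}|u|_1|v|_1$.
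\end{enumerate}
It is \emph{H\"older} if, in addition, $m=1+O(e^{-\eps x})$.
\end{defn}

We also use the forms $a,a_0,q$ when both arguments are in $H^1_{\rm loc}$ and one has compact support. The condition $T\ge0$ is necessary for $\Delta$ to be semibounded. Indeed, if $T$ has a negative eigenvalue, slowly varying cut-offs of an eigensection placed at large $x$ have negative energy and arbitrarily small norm.

\begin{eg}
Let the metric be $dr^2+r^2h(r)$ with $h(r)=h(0)+O(r^\eps)$. In our representation the radial energy density is $|u'+(\frac n2-1)u|^2dx$, and its cross term is a total derivative. Hence the scalar Laplacian is conical and H\"older, with $T=\Delta_Y+(\frac n2-1)^2$. One may add a potential $r^{-2}W_Y+O(r^{\eps-2})$ as long as $T+W_Y\ge0$. If $h(r)$ is smooth up to $r=0$, the Hodge Laplacians are covered as well, by the Weitzenb\"ock formula and radial parallel transport.
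\end{eg}

\begin{eg}\label{eg:surf}
Let $X$ be a compact connected Riemann surface, $\mathcal P\subset X$ a finite nonempty set and $X_0=X\setminus\mathcal P$. Consider a smooth conformal metric on $X_0$ which near each $p\in\mathcal P$ equals $e^{2\varphi}|z|^{2b_p-2}|dz|^2$, with $b_p>0$ and $\varphi$ continuous at $p$. The cone angle is $\theta_p=2\pi b_p$. We rescale the holomorphic coordinate $z$ so that the metric becomes
\begin{equation}\label{eq:norm}
m\,b_p^2|z|^{2b_p-2}|dz|^2,\qquad m(p)=1,
\end{equation}
and put $r=|z|^{b_p}$. Then $Y$ is a union of circles of lengths $\theta_p$, and $T=\Delta_Y$. The Dirichlet integral is conformally invariant, so $q=0$. The Laplacian is H\"older if $\varphi$ is H\"older continuous at each $p$. Euclidean surfaces have $m=1$ near $\mathcal P$.
\end{eg}

\subsection{The model operator}
Let $\Delta_0=-\partial_x^2+T$ and $H^s_\beta=e^{\beta x}H^s(\R\times Y)$. Call $\beta\in\R$ a \emph{root} if $\beta^2\in\spec T$. The next lemma is a standard part of Kondratiev's theory \cite{Kon}.

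\begin{lem}\label{lem:weights}
If $\beta$ is not a root, then $\Delta_0:H^1_\beta\to H^{-1}_\beta$ is an isomorphism. If $\beta'<\beta$ are not roots and $f\in H^{-1}_\beta\cap H^{-1}_{\beta'}$, the two solutions of $\Delta_0u=f$ differ by a finite linear combination of the sections $e^{\nu x}\psi$, with $T\psi=\nu^2\psi$ and $\beta'<\nu<\beta$, and, when $\beta'<0<\beta$, of the sections $x\psi$ with $T\psi=0$.
\end{lem}

\begin{proof}
On the eigenspace of $T$ with eigenvalue $\mu$, the operator $e^{-\beta x}\Delta_0e^{\beta x}$ is the Fourier multiplier $\mu-(\beta+i\xi)^2$. Its modulus is comparable to $1+\mu+\xi^2$ when $\beta$ is not a root. The difference of the two solutions lies in $H^1_\beta+H^1_{\beta'}$ and is annihilated by $\Delta_0$. Solving this equation on each eigenspace gives the second statement.
\end{proof}

\section{The Friedrichs Laplacian and the $S$-matrix}

\subsection{The Friedrichs extension}
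We say that $u\in H^1_{\rm loc}(X_0)$ has \emph{finite energy} if $\int_{x>x_0+1}(|u'|^2+|T^{1/2}u|^2)\,dx<\infty$. Put $\|u\|_t^2=a(u,u)+t\|u\|^2$.

\begin{lem}\label{lem:form}
There is $t_0>1$ such that, for every $\eta>0$, $t\ge t_0$ and $u\in C_c^\infty(X_0)$,
\begin{equation}\label{eq:hardy}
t\|u\|^2+\int_{x>x_0+1}e^{-\eta x}|u|_1^2\,dx\le C_\eta\|u\|_t^2,
\end{equation}
with $C_\eta$ independent of $t$. The completion $\mathcal H$ of $C_c^\infty(X_0)$ in the norm $\|\cdot\|_t$ is the space of sections of finite energy, and it embeds compactly in $L^2$.
\end{lem}

\begin{proof}
If $u$ vanishes for $x\le R$, then $|u(x)|^2\le(x-R)\int|u'|^2$, and so $\int e^{-\eta x}|u|^2\le\eta^{-2}e^{-\eta R}\int|u'|^2$. For large $R$ this gives $|q(u,u)|\le\frac12a_0(u,u)$ on such sections. Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support and $\chi_2$ is supported in $\{x>R\}$. The identity
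\[
a(u,u)=\sum_{i=1,2}\big(a(\chi_iu,\chi_iu)-\||d\chi_i|u\|^2\big)
\]
shows that $\|u\|_t^2$ is comparable to $t\|u\|^2+\|\chi_1u\|^2_{H^1}+a_0(\chi_2u,\chi_2u)$, uniformly for large $t$. This proves \eqref{eq:hardy} and shows that elements of $\mathcal H$ have finite energy. Compactness follows from Rellich's theorem and \eqref{eq:hardy} with $\eta=1$. Conversely, if $u$ has finite energy, Hardy's inequality gives $\int^\infty x^{-2}|u|^2dx<\infty$. Cut-offs of $u$ on the intervals $[R,2R]$ then converge to $u$ as $R\to\infty$.
\end{proof}

Thus $\dom\dF=\mathcal H\cap\dom\Delta^*$, and $\dF$ has discrete spectrum.

\subsection{Singular solutions}
Let $\psi_1,\dots,\psi_N$ be an orthonormal basis of eigensections of $T$ for the eigenvalues in $[0,1)$. Write $T\psi_j=\nu_j^2\psi_j$ with $0\le\nu_j<1$, and set
\[
h_j^0=(2\nu_j)^{-1/2}e^{\nu_jx}\psi_j\quad(\nu_j>0),\qquad h_j^0=x\psi_j\quad(\nu_j=0).
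\]
Fix $\delta\in(0,\eps/2)$ such that no $\nu_j-\delta$ is a root. Let $\chi_\tau(x)=\chi_0(x-\tau)$, where $\chi_0$ is smooth, vanishes for $x\le0$ and equals $1$ for $x\ge1$.

\begin{prop}\label{prop:dom}
For large $x_1$ there are $w_j\in H^1_{\nu_j-\delta}$ such that $h_j=h_j^0+w_j$ solves $\Delta h_j=0$ for $x>x_1-1$. With $\chi=\chi_{x_1}$,
\[
\dom\Delta^*=\dom\dF\oplus\C\chi h_1\oplus\dots\oplus\C\chi h_N .
\]
If $q=0$, one may take $w_j=0$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the operator defined by the form $\int_{x>x_1-1}q_x\,dx$. It maps $H^1_\beta$ to $H^{-1}_{\beta'}$ for all $\beta'\ge\beta-\eps$, and its norm from $H^1_\beta$ to $H^{-1}_\beta$ is $O(e^{-\eps x_1})$. Also $\mathcal Qh_j^0\in H^{-1}_{\nu_j-\delta}$. By Lemma \ref{lem:weights} and a Neumann series, for large $x_1$ we may set $w_j=-(\Delta_0+\mathcal Q)^{-1}\mathcal Qh_j^0$. The section $\chi h_j$ is smooth by elliptic regularity, it is in $L^2$ because $\nu_j<1$, and $\Delta(\chi h_j)$ has compact support. A nontrivial combination of the $\chi h_j$ has infinite energy, as its terms with the largest $\nu_j$ show. So the sum is direct.

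Let $u\in\dom\Delta^*$. On the end, $(\Delta_0+\mathcal Q)u=e^{-2x}m\Delta^*u$ for $x>x_1-1$. After multiplication by $\chi$, the right-hand side is in $H^0_{-1}$, while $\chi u\in H^0_1$. The interior $H^1$ estimate on strips of unit width is uniform for large $x$, so $\chi u\in H^1_1$.

Let $\beta_*\in[0,1]$ be the infimum of the $\beta>0$ for which some $u_1\in u+\operatorname{span}\{\chi h_j\}$ satisfies $\chi u_1\in H^1_\beta$. Choose $\beta'<\beta_*<\beta$ with $\beta-\beta'<\delta$, such that $[\beta',\beta]$ contains no root except possibly $\beta_*$. If $\beta_*>0$, choose $\beta'>0$. Take $u_1$ as above for this $\beta$. The equation gives $\Delta_0(\chi u_1)\in H^{-1}_{\beta'}\cap H^{-1}_\beta$. By Lemma \ref{lem:weights}, $\chi u_1$ is the sum of an element of $H^1_{\beta'}$ and a model solution of exponent $\beta_*$.

If $\beta_*=1$, the model solution vanishes because $u_1\in L^2$. Otherwise it has the form $\sum_{\nu_j=\beta_*}a_jh_j^0$, plus an element of $\ker T$ if $\beta_*=0$. For these $j$ we have $\nu_j-\delta<\beta'$. Hence on the end $u_1-\sum a_j\chi h_j$ lies in $H^1_{\beta'}$, up to that element of $\ker T$. If $\beta_*>0$, this contradicts the definition of $\beta_*$. So $\beta'<\beta_*=0$, and $u_1-\sum a_j\chi h_j$ has finite energy. It therefore belongs to $\dom\dF$.
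\end{proof}

\subsection{The $S$-matrix}
Put $\Green(u,v)=\ip{\Delta^*u}v-\ip u{\Delta^*v}$. Since $\dF$ is self-adjoint, Proposition \ref{prop:dom} implies that $u\mapsto(\Green(u,\chi h_j))_j$ maps $\dom\dF$ onto $\C^N$. Choose $u_j\in\dom\dF$ with $\Green(u_j,\chi h_k)=-\frac12\Green(\chi h_j,\chi h_k)$ and set $F_j=\chi h_j+u_j$. Then $\Green(F_j,F_k)=0$ for all $j,k$. When $q=0$ we take $F_j=\chi h_j^0$, which already has this property.

For $v\in\C^N$ let $Fv=\sum v_jF_j$. For $u\in\dom\Delta^*$, define $A^\pm u\in\C^N$ by $u-FA^-u\in\dom\dF$ and $(A^+u)_j=\Green(u,F_j)$. The map $(A^-,A^+)$ is onto $\C^{2N}$, and
\begin{equation}\label{eq:green}
\Green(u,v)=\ip{A^+u}{A^-v}-\ip{A^-u}{A^+v}.
\end{equation}

\begin{defn}
For $\la\notin\spec\dF$ we set
\[
G(\la)=F-(\dF-\la)^{-1}(\Delta^*-\la)F,\qquad S(\la)=A^+G(\la).
\]
\end{defn}

Thus $G(\la)v=\sum v_jG_j(\la)$ is the unique solution of $(\Delta^*-\la)u=0$ with $A^-u=v$. Both $G$ and $S$ are meromorphic. On Euclidean surfaces, $S$ is the matrix of \cite{HK} up to the normalization of the coefficients. By \eqref{eq:green},
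\[
(\la-\mu)\ip{G(\la)v}{G(\bar\mu)w}=\ip{S(\la)v}w-\ip v{S(\bar\mu)w}.
\]
With a dot for $d/d\la$, it follows that
\begin{equation}\label{eq:Sdot}
S(\bar\la)^*=S(\la),\qquad \dot S(\la)=G(\bar\la)^*G(\la).
\end{equation}

\subsection{Self-adjoint extensions}
The self-adjoint extensions correspond to the Lagrangian subspaces of the form \eqref{eq:green} (compare \cite{KS}). Each is given by a unique subspace $V\subset\C^N$ and a unique Hermitian operator $B$ on $V$ through
\[
\dom\dL=\{u\in\dom\Delta^*:\ A^-u\in V,\ \ \Pi A^+u=BA^-u\}.
\]
Our function $D(\la)=\det_V(B-\Pi S(\la))$ equals $\det(P+QS(\la))$ for $P=B\oplus I_{V^\perp}$ and $Q=-\Pi$. The extension is regular in the sense of \cite{HK} if every $v\in V$ has $v_j=0$ whenever $\nu_j=0$.

Filter $V$ by the subspaces $V_\nu=\{v\in V:\ v_j=0\text{ if }\nu_j>\nu\}$, and choose an orthonormal basis $(v^i)$ of $V$ adapted to this flag. Let $\hat\nu_i$ be the least $\nu\ge0$ with $v^i\in V_\nu$. Let $\hat v^i$ be obtained from $v^i$ by keeping only the coordinates with $\nu_j=\hat\nu_i$. The $\hat v^i$ are linearly independent: those of different levels are orthogonal, and on $V_\nu$ the kernel of the truncation is the preceding member of the flag. Set
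\[
c_0=\frac12,\qquad c_\nu=\frac{\Gamma(1-\nu)}{4^\nu\,\Gamma(1+\nu)}\quad(0<\nu<1),
\]
and
\begin{equation}\label{eq:inv}
\alpha=\sum_i\hat\nu_i,\qquad \ell=\dim V_0,\qquad \kappa=\det\big(\ip{\hat v^i}{\hat v^k}\big)\prod_ic_{\hat\nu_i}.
\end{equation}

\section{The $S$-matrix at high and low energy}

\subsection{$S(-t)$ for large $t$}
Put $\sigma_\nu(t)=c_\nu t^\nu$ for $\nu>0$, and $\sigma_0(t)=c_0\ln t$. Let $\Omega(t)$ be the diagonal matrix with entries $\sigma_{\nu_j}(t)^{1/2}$. The letter $\delta'$ denotes a positive exponent which may decrease from line to line.

\begin{prop}\label{prop:high}
As $t\to\infty$, $-S(-t)=\Omega(t)(I+o(1))\Omega(t)$. In the H\"older case, $-S(-t)=\Omega(t)(I+O(t^{-\delta'}))\Omega(t)+O(1)$.
\end{prop}

\begin{proof}
We approximate $G_j(-t)$ in $L^2$ and then integrate \eqref{eq:Sdot}. Fix $j$ and omit it from the notation. Put $\tau=\frac12\ln t$.

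\emph{Step 1: the model solution.} With $K_\nu$ the Macdonald function, let
\[
\mathsf K(x)=\frac{2^{1-\nu}}{\Gamma(\nu)\sqrt{2\nu}}K_\nu(e^{-x})\psi\quad(\nu>0),\qquad \mathsf K(x)=K_0(e^{-x})\psi\quad(\nu=0),
\]
and let $\mathsf K^t(x)=e^{\nu\tau}\mathsf K(x-\tau)$. Then $(\Delta_0+te^{-2x})\mathsf K^t=0$. We use the following classical facts about $K_\nu$ (see \cite{Olver}). As $x\to-\infty$, $\mathsf K$ and $\mathsf K'$ decay faster than any exponential. On $\{x\ge0\}$, the difference $\mathsf K-h^0$ and its derivative are bounded, and the difference has finite energy. Finally, $\int_0^\infty K_\nu(r)^2r\,dr=\pi\nu/(2\sin\pi\nu)$, which gives
\begin{equation}\label{eq:Knorm}
\int_\R e^{-2x}|\mathsf K|^2dx=n_\nu,\qquad n_\nu=\nu c_\nu\ \ (\nu>0),\quad n_0=c_0 .
\end{equation}

\emph{Step 2: the residual.} Set $U=\chi\mathsf K^t+\chi_\tau w$. For $x>\tau+1$ we have $U-h=\mathsf K^t-h^0$, so $U-G(-t)\in\mathcal H$. Since $(\Delta^*+t)G(-t)=0$,
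\[
\|U-G(-t)\|_t=\sup_{f\in C_c^\infty(X_0)}\frac{|R(f)|}{\|f\|_t},\qquad R(f)=a(U,f)+t\ip Uf .
\]
The equations $a(h,\chi_\tau f)=0$ and $a_0(h^0,\chi_\tau f)=0$ give $a(w,\chi_\tau f)+q(h^0,\chi_\tau f)=0$. Therefore $R=R_1+\dots+R_5$, where
\begin{align*}
R_1(f)&=a_0(\chi\mathsf K^t,f)+t\int e^{-2x}(\chi\mathsf K^t,f)\,dx=\int([\Delta_0,\chi]\mathsf K^t,f)\,dx,\\
R_2(f)&=q(\chi\mathsf K^t-\chi_\tau h^0,f),\\
R_3(f)&=a(\chi_\tau w,f)-a(w,\chi_\tau f)+q(\chi_\tau h^0,f)-q(h^0,\chi_\tau f),\\
R_4(f)&=t\ip{\chi_\tau w}f,\\
R_5(f)&=t\int e^{-2x}\big((m-1)\chi\mathsf K^t,f\big)\,dx .
\end{align*}

We estimate each term by \eqref{eq:hardy}. The integrand of $R_1$ is supported in $[x_1,x_1+1]$, so $R_1(f)=O(t^{-\infty})\|f\|_t$.

By Step 1, $|\chi\mathsf K^t-\chi_\tau h^0|_1\le C(1+\tau)e^{\nu\tau}\min(1,e^{\eps(x-\tau)})$. The Cauchy--Schwarz inequality with weight $e^{-\eps x}$ then gives
\[
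|R_2(f)|\le C(1+\tau)e^{(\nu-\eps/2)\tau}\|f\|_t .
\]

The integrand of $R_3$ vanishes outside $[\tau,\tau+1]$. On that strip the $H^1$ norms of $w$ and of $e^{-\eps x}h^0$ are $O(e^{(\nu-\delta)\tau})$, while that of $f$ is at most $Ce^{\delta\tau/2}\|f\|_t$. Hence $|R_3(f)|\le Ce^{(\nu-\delta/2)\tau}\|f\|_t$.

Since $w\in H^1_{\nu-\delta}$ and $\nu-\delta<1$, we have $\sqrt t\,\|\chi_\tau w\|\le Ce^{(\nu-\delta)\tau}$. Hence $|R_4(f)|\le Ce^{(\nu-\delta)\tau}\|f\|_t$.

Finally, the substitution $x=\tau+y$ gives
\begin{equation}\label{eq:R5}
|R_5(f)|^2\le Ce^{2\nu\tau}\|f\|_t^2\int_{y>x_1-\tau}e^{-2y}|\mathsf K(y)|^2\sup_Y|m(\tau+y)-1|^2\,dy .
\end{equation}
The integral tends to $0$ by dominated convergence, and it is $O(e^{-2\eps\tau})$ in the H\"older case.

\emph{Step 3: conclusion.} These bounds give $\|U-G(-t)\|_t=o(t^{\nu/2})$. By \eqref{eq:hardy} and the bound on $\chi_\tau w$,
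\[
\|G_j(-t)-\chi\mathsf K_j^t\|=o(t^{(\nu_j-1)/2}).
\]
Since the $\psi_j$ are orthonormal and $m\to1$, equations \eqref{eq:Sdot} and \eqref{eq:Knorm} yield
\[
\dot S_{kj}(-t)=t^{(\nu_j+\nu_k)/2-1}\big(n_{\nu_j}\delta_{jk}+o(1)\big).
\]
In the H\"older case $o(1)$ may be replaced by $O(t^{-\delta'})$. As $\sigma_\nu'(t)=n_\nu t^{\nu-1}$, integration from $t_0$ to $t$ proves both statements.
\end{proof}

\begin{coro}\label{cor:high}
The operator $B-\Pi S(-t)$ is positive definite on $V$ for large $t$, and $D(-t)=\kappa t^\alpha(\ln t)^\ell(1+o(1))$. In the H\"older case with $\ell=0$, the error is $O(t^{-\delta'})$.
\end{coro}

\begin{proof}
We have $\sigma_{\hat\nu_i}(t)^{-1/2}\Omega(t)v^i\to\hat v^i$, and every $\sigma_\nu(t)$ tends to infinity. Hence
\[
\frac{\ip{(B-S(-t))v^i}{v^k}}{\sigma_{\hat\nu_i}(t)^{1/2}\sigma_{\hat\nu_k}(t)^{1/2}}\longrightarrow\ip{\hat v^i}{\hat v^k}.
\]
The limit matrix is positive definite, and taking determinants gives the asymptotics. If $\ell=0$, all $\hat\nu_i$ are positive, so in the H\"older case every error above is $O(t^{-\delta'})$.
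\end{proof}

\subsection{The value $D^*(0)$}
Let $\mathcal K=\ker\dF$ and let $\Theta:\mathcal K\to\C^N$ be the restriction of $A^+$. Apply \eqref{eq:green} to an element of $\mathcal K$ and $G(\la)v$. This shows that the orthogonal projection of $G(\la)v$ onto $\mathcal K$ is $-\la^{-1}\Theta^*v$. Hence
\[
G(\la)=-\la^{-1}\Theta^*+G_{\rm reg}(\la),\qquad S(\la)=-\la^{-1}\Theta\Theta^*+S_{\rm reg}(\la),
\]
where $G_{\rm reg}$ is holomorphic at $0$ with values orthogonal to $\mathcal K$, and $S_{\rm reg}=A^+G_{\rm reg}$. Write $G_0=G_{\rm reg}(0)$ and $S_0=S_{\rm reg}(0)$. Then
\[
A^-G_0=I,\qquad \Delta^*G_0=-\Theta^*,\qquad \dot S_{\rm reg}(0)=G_0^*G_0 .
\]
On $V\oplus\mathcal K$ define
\[
M(\la)=\begin{pmatrix}B-\Pi S_{\rm reg}(\la)&-\Pi\Theta\\-\Theta^*&-\la\end{pmatrix},\qquad J(v,\phi)=G_0v+\phi .
\]
We write $\det'$ for the product of the nonzero eigenvalues of a Hermitian matrix. Empty products and determinants equal $1$.

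\begin{prop}\label{prop:zero}
The map $J$ is an isomorphism from $\ker M(0)$ onto $\ker\dL$. If $(u_i)$ is the image of an orthonormal basis of $\ker M(0)$, then
\[
D^*(0)={\det}'M(0)\cdot\det\big(\ip{u_i}{u_k}\big)\neq0 .
\]
\end{prop}

\begin{proof}
The equation $M(0)(v,\phi)=0$ says that $u=J(v,\phi)$ satisfies $\Delta^*u=0$ and $\Pi A^+u=BA^-u$. Conversely, let $u\in\ker\dL$ and $v=A^-u$. Then \eqref{eq:green} gives $\Theta^*v=0$, and so $u-G_0v\in\mathcal K$. Since $J$ is injective, the first statement follows.

The Schur complement formula gives $\det M(\la)=(-\la)^{\dim\mathcal K}D(\la)$. Moreover $M(0)$ is Hermitian and $\dot M(0)=-J^*J$. Decomposing along $\ker M(0)$ and its orthogonal complement, we get
\begin{equation}\label{eq:lead}
\det M(\la)=(-\la)^{\dim\ker M(0)}\Big({\det}'M(0)\cdot\det\big(\ip{u_i}{u_k}\big)+O(\la)\Big).
\end{equation}
This is the second statement.
\end{proof}

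\subsection{Explicit formulas on a Riemann surface}\label{sec:surf}
Consider Example \ref{eg:surf}, with coordinates normalized by \eqref{eq:norm}. The indices are the pairs $j=(p,k)$ with $k\in\mathbb Z$ and $|k|<b_p$. We have $\nu_j=|k|/b_p$ and $\psi_j=\theta_p^{-1/2}e^{ik\arg z}$. For $k>0$ this gives
\[
h_{p,0}=-\sqrt{\frac{b_p}{2\pi}}\,\ln|z|,\qquad h_{p,k}=\frac{\bar z^{-k}}{\sqrt{4\pi k}},\qquad h_{p,-k}=\frac{z^{-k}}{\sqrt{4\pi k}} .
\]
Define functionals at $p$ by
\[
\Lambda_{p,0}f=\sqrt{\theta_p}\,f(p),\quad \Lambda_{p,k}f=\frac{\sqrt{4\pi k}}{k!}\,\partial_z^kf(p),\quad \Lambda_{p,-k}f=\frac{\sqrt{4\pi k}}{k!}\,\partial_{\bar z}^kf(p),
\]
and put $\bar\Lambda_{p,k}=\Lambda_{p,-k}$ for all $k$. Suppose that near $\mathcal P$ we have $u=\sum v_jh_j+f$, with $f$ harmonic across $\mathcal P$. Then $A^-u=v$, and
\[
(A^+u)_j=\lim_{x\to\infty}\big[(u,h_j')-(u',h_j)\big]=\Lambda_jf .
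\]
In particular, the vector $\e=A^+1$ has entries $\sqrt{\theta_p}$ at the indices $(p,0)$ and $0$ elsewhere.

Let $E$ be the prime form, $\vec\omega$ the vector of normalized holomorphic differentials and $\mathbb B$ the period matrix (see \cite{Fay}). In local coordinates set
\[
\Phi(z,w)=\ln|E(z,w)|^2-2\pi\Big(\Im\int_z^w\vec\omega\Big)^{\!t}(\Im\mathbb B)^{-1}\Big(\Im\int_z^w\vec\omega\Big).
\]
This expression is real, symmetric and single-valued. A change of coordinate $z\mapsto\tilde z$ adds $\ln|d\tilde z/dz|$ to it. The difference $\Phi-\ln|z-w|^2$ is smooth near the diagonal, and off the diagonal $\partial_z\partial_{\bar z}\Phi$ does not depend on $w$. For indices $i$ at $p$ and $j$ at $p'$, define the Hermitian matrix
\begin{equation}\label{eq:Sigma}
\mathsf S_{ij}=-\frac1{4\pi}\,\Lambda_i^{(z)}\bar\Lambda_j^{(w)}\big[\Phi(z,w)-\delta_{pp'}\ln|z-w|^2\big].
\end{equation}
Its entries with two nonzero modes are the expressions in the Schiffer and Bergman kernels that occur in \cite{HK,KL}.

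For $v\perp\e$ put
\[
U_v(z)=-\frac1{4\pi}\sum_jv_j\bar\Lambda_j^{(w)}\Phi(z,w).
\]
The condition $v\perp\e$ says that $\sum v_j\bar\Lambda_j$ annihilates constants. So $U_v$ does not depend on the coordinate $z$ and is harmonic on $X_0$. Expanding $\ln|z-w|^2$ in $w$ gives $-\frac1{4\pi}\bar\Lambda_j^{(w)}\ln|z-w|^2=h_j(z)$. Consequently
\begin{equation}\label{eq:Uv}
\Delta^*U_v=0,\qquad A^-U_v=v,\qquad A^+U_v=\mathsf Sv .
\end{equation}
Finally, define a Hermitian matrix on $V\oplus\C$ by
\begin{equation}\label{eq:ML}
M_L=\begin{pmatrix}B-\Pi\mathsf S&-\Pi\e\\-\e^*&0\end{pmatrix}.
\end{equation}

\begin{prop}\label{prop:surf}
The map $(v,c)\mapsto U_v+c$ is an isomorphism from $\ker M_L$ onto $\ker\dL$. If $(u_i)$ is the image of an orthonormal basis of $\ker M_L$, then
\[
D^*(0)=\frac{{\det}'M_L\cdot\det(\ip{u_i}{u_k})}{\Area(X)} .
\]
\end{prop}

\begin{proof}
Here $\mathcal K$ consists of the constants. For $v\perp\e$, the function $G_0v-U_v$ lies in $\ker\dF$ by \eqref{eq:Uv}, so it is a constant $c(v)$. Applying $A^+$ gives $(S_0-\mathsf S)v=c(v)\e$. The Hermitian matrix $S_0-\mathsf S$ therefore has the form $\ip\cdot{\mathbf a}\e+\ip\cdot\e\mathbf a$ for some $\mathbf a\in\C^N$, and $c(v)=\ip v{\mathbf a}$.

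Define $\mathcal R:V\oplus\C\to V\oplus\mathcal K$ by $\mathcal R(v,c)=(v,c-\ip v{\mathbf a})$. Then $\mathcal R^*M(0)\mathcal R=M_L$, and $J\mathcal R(v,c)=U_v+c$ for $v\perp\e$. Since $\|1\|^2=\Area(X)$,
\[
\det(\mathcal R^*M(\la)\mathcal R)=-\la\Area(X)D(\la).
\]
It remains to apply the expansion \eqref{eq:lead} to $\mathcal R^*M(\la)\mathcal R$ and $J\mathcal R$.
\end{proof}

\section{Krein's formula and relative determinants}

\subsection{Krein's formula and the perturbation determinant}
By Corollary \ref{cor:high} we may enlarge $t_0$ so that $B-\Pi S(-t)>0$ on $V$ for all $t\ge t_0$. The next proposition is the trace formula of \cite{HK} in integrated form.

\begin{prop}\label{prop:krein}
The spectrum of $\dL$ is discrete and lies in $(-t_0,\infty)$. We have $\la_k\le\mu_k$ for all $k$, and $\mu_{k-N}\le\la_k$ for $k>N$. Locally uniformly for $\la\notin\spec\dF$,
\begin{equation}\label{eq:prod}
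\frac{D(\la)}{D(-t_0)}=\prod_{k\ge1}\frac{(\la_k-\la)(\mu_k+t_0)}{(\mu_k-\la)(\la_k+t_0)} .
\end{equation}
\end{prop}

\begin{proof}
Let $t\ge t_0$, and write $G=G(-t)$ and $S=S(-t)$. By \eqref{eq:green}, $A^+(\dF+t)^{-1}=G^*$. For $v\in V$, the section $(\dF+t)^{-1}f+Gv$ thus lies in $\dom\dL$ exactly when $(B-\Pi S)v=\Pi G^*f$. So $-t\notin\spec\dL$, and we have Krein's formula
\[
(\dL+t)^{-1}-(\dF+t)^{-1}=H:=G(B-\Pi S)^{-1}\Pi G^* .
\]
The operator $H$ is nonnegative and has rank at most $N$. The inequalities follow from the min-max principle.

For $0\le\eta\le1$, the ordered eigenvalues of the positive compact operator $(\dF+t)^{-1}+\eta H$ are continuous and piecewise analytic in $\eta$. For almost every $\eta$ their derivatives are $\ip{H\phi_k}{\phi_k}$, with $(\phi_k)$ an orthonormal eigenbasis. Summing over $k$, integrating over $\eta$ and using \eqref{eq:Sdot}, we obtain
\[
\sum_k\Big(\frac1{\la_k+t}-\frac1{\mu_k+t}\Big)=\Tr H=\Tr_V\big((B-\Pi S)^{-1}\Pi\dot S\big)=\frac d{dt}\ln D(-t).
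\]
Integration in $t$ gives \eqref{eq:prod} for $\la\le-t_0$.

Each real number lies in at most $N$ of the intervals $[\la_k,\mu_k)$. Hence, for $f$ of class $C^1$ on $[\la_{k_0},\infty)$,
\begin{equation}\label{eq:tele}
\sum_{k\ge k_0}|f(\la_k)-f(\mu_k)|\le N\int_{\la_{k_0}}^\infty|f'| .
\end{equation}
Taking $f(\mu)=\ln\frac{\mu-\la}{\mu+t_0}$ and $k_0$ large shows that the product converges locally uniformly. So \eqref{eq:prod} extends by analytic continuation.
\end{proof}

\subsection{Products of eigenvalues}
For $y\in\R$ set
\[
\Xi(y)=\sum_k\Big[\big(y-\ln(\la_k+t_0)\big)_+-\big(y-\ln(\mu_k+t_0)\big)_+\Big].
\]
Its derivative is the spectral shift function in a logarithmic variable. Each term is nonnegative, $\Xi$ vanishes near $-\infty$, and $0\le\Xi'\le N$.

Let $\varrho(y)=e^y/(1+e^y)^2$. This function is even and has integral $1$, and its Fourier transform $\pi\xi/\sinh\pi\xi$ has no real zero. The convolution of $\varrho$ with $(y-y_0)_+$ is $\ln(1+e^{y-y_0})$. So \eqref{eq:prod} gives
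\begin{equation}\label{eq:conv}
(\varrho*\Xi)(y)=\ln D(-t_0-e^y)-\ln D(-t_0).
\end{equation}

We use the Wiener--Pitt theorem \cite[Theorem 9.7]{Rudin} in the following form. \emph{Let $f$ be bounded and uniformly continuous on $\R$, and let $\varrho\in L^1(\R)$ have a nowhere vanishing Fourier transform. If $\varrho*f\to0$ at $\pm\infty$, then $f\to0$ at $\pm\infty$.}

\begin{prop}\label{prop:taub}
With $c=\ln(\kappa/D(-t_0))$, we have $\Xi(y)=\alpha y+\ell\ln y+c+o(1)$ as $y\to+\infty$.
\end{prop}

\begin{proof}
Let $\Xi_0$ be a Lipschitz function which vanishes for $y\le0$ and equals $\alpha y+\ell\ln y+c$ for $y\ge1$. Since $\varrho$ is even and decays exponentially, $\varrho*\Xi_0-\Xi_0\to0$ at $\pm\infty$. By \eqref{eq:conv} and Corollary \ref{cor:high}, the function $f=\Xi-\Xi_0$ satisfies $\varrho*f\to0$ at $\pm\infty$. Because $f$ is Lipschitz, $f-\varrho*f$ is bounded, and hence so is $f$. The Wiener--Pitt theorem applies.
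\end{proof}

\begin{coro}\label{cor:prod}
Locally uniformly for $\la\notin\spec\dF$,
\begin{equation}\label{eq:prodlim}
\lim_{k\to\infty}\ \mu_k^\alpha(\ln\mu_k)^\ell\prod_{i\le k}\frac{\la_i-\la}{\mu_i-\la}=\frac{D(\la)}\kappa .
\end{equation}
\end{coro}

\begin{proof}
We first check that $\mu_{k+1}/\mu_k\to1$. In normal coordinates $\xi$ at a point of $X_0$, take $u=f(\mu^{1/4}\xi)e^{i\sqrt\mu\,\xi_1}$, where $f\ne0$ is a fixed smooth section with compact support. Then $\|(\Delta-\mu)u\|\le C\mu^{3/4}\|u\|$. So every large $\mu$ is within $C\mu^{3/4}$ of $\spec\dF$, which proves the claim.

At $y=\ln(\mu_k+t_0)$ we have
\[
\Xi(y)=\sum_{i\le k}\ln\frac{\mu_i+t_0}{\la_i+t_0}+\sum_{i>k}\Big(\ln\frac{\mu_k+t_0}{\la_i+t_0}\Big)_+ .
\]
The last sum has at most $N$ nonzero terms, and they tend to $0$ because $\la_i\ge\mu_{k-N}$. Proposition \ref{prop:taub} now gives \eqref{eq:prodlim} at $\la=-t_0$. Multiplying by the partial products in \eqref{eq:prod} gives the general case.
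\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:zero} shows that $D^*(0)$ is finite and nonzero, and (i) is Corollary \ref{cor:high}. For (ii), multiply \eqref{eq:prodlim} by $(-\la)^{-d}$. For large $k$ the resulting functions are holomorphic in a fixed small disc around $0$. They converge uniformly on its boundary, hence also at $\la=0$.

We turn to (iii). By \eqref{eq:tele}, the series $Z(s)$ and
\[
Z_0(s)=\sum_k\big[(\la_k+t_0)^{-s}-(\mu_k+t_0)^{-s}\big]
\]
converge for $\Re s>0$. Termwise integration gives $Z_0(s)=s^2\int_\R e^{-sy}\,\Xi(y)\,dy$. Now use Proposition \ref{prop:taub} and the identity $s\int_0^\infty e^{-sy}\ln y\,dy=-\gamma-\ln s$. We get
\[
Z_0(s)=\alpha-\ell s\ln s+(c-\gamma\ell)s+s^2\int_\R e^{-sy}f(y)\,dy,
\]
where $f$ is locally integrable, vanishes near $-\infty$ and tends to $0$ at $+\infty$. The last term and its derivative in $s$ tend to $0$ as $s\downarrow0$.

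Next, apply \eqref{eq:tele} to the function $\mu^{-s}-(\mu+t_0)^{-s}$, whose derivative is $O(\mu^{-\Re s-2})$. It shows that the series for $Z-Z_0$ defines a holomorphic function on $\{\Re s>-1\}$. Only the zero eigenvalues contribute to its value at $s=0$, which is $-d$. Differentiating termwise and comparing with \eqref{eq:prod} as $\la\to0$ gives
\[
\exp\big(-(Z-Z_0)'(0)\big)=D^*(0)/D(-t_0).
\]
Since $e^{-c}=D(-t_0)/\kappa$, this proves (iii).

If $\ell>0$, then (iii) shows that $Z$ stays bounded while $Z'$ is unbounded as $s\downarrow0$. So $Z$ is not even meromorphic at $0$. For the converse, note that $\int e^{-sy}\varrho(y)\,dy=\pi s/\sin\pi s$ for $|\Re s|<1$. Therefore
\begin{equation}\label{eq:Zconv}
Z_0(s)=\frac{s\sin\pi s}{\pi}\int_\R e^{-sy}(\varrho*\Xi)(y)\,dy,\qquad0<\Re s<1 .
\end{equation}
In the H\"older case with $\ell=0$, equation \eqref{eq:conv} and Corollary \ref{cor:high} give $\varrho*\Xi=\alpha y+c+O(e^{-\delta'y})$ at $+\infty$, and $\varrho*\Xi=O(e^y)$ at $-\infty$. The integral in \eqref{eq:Zconv} thus continues to $\{-\delta'<\Re s<1\}$ with at most a double pole at $0$, which the prefactor cancels. This proves (iv). \qed

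\begin{remk}
Replacing $\mu^{-s}$ by $(\mu-\la)^{-s}$ in this proof gives $\det_\zeta(\dL-\la,\dF-\la)=e^{\gamma\ell}D(\la)/\kappa$ for $\la$ outside both spectra. In particular, ${\det}^*_\zeta(\dL,\dF)$ agrees with the modified determinant defined in \cite{HK} by a limit $\la\to0$.
\end{remk}

\subsection{Determinants on Riemann surfaces}
Theorem \ref{thm:main} and Proposition \ref{prop:surf} together give the following result.

\begin{theorem}\label{thm:surf}
Let $X$ be a compact Riemann surface with a conical metric as in Example \ref{eg:surf}, and let $\dL$ be any self-adjoint extension of its Laplacian. Let $M_L$ be given by \eqref{eq:Sigma} and \eqref{eq:ML}, and let $(u_i)$ be the basis of $\ker\dL$ in Proposition \ref{prop:surf}. Then
\[
{\det}^*_\zeta(\dL,\dF)=\frac{e^{\gamma\ell}}{\kappa}\;{\det}'M_L\;\frac{\det(\ip{u_i}{u_k})}{\Area(X)} .
\]
\end{theorem}

The factor $e^{\gamma\ell}\kappa^{-1}\det'M_L$ and the functions $u_i$ depend on the metric only through the cone angles and its leading coefficients at the conical points. Combined with the formulas of \cite{KK,Kok,Kal} for $\dF$, the theorem gives the determinant of every extension for the metrics treated there.

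\begin{eg}[One logarithm]
Let $V$ be the coordinate line of the index $(p,0)$. Then $\ell=1$, $\kappa=\frac12$ and $\det M_L=-\theta_p$. For every $B$,
\[
{\det}^*_\zeta(\dL,\dF)=-2\theta_pe^\gamma/\Area(X).
\]
For $\theta_p=2\pi$ this is the formula of \cite{AHK}.
\end{eg}

\begin{eg}[A non-regular extension with $\ell=0$]
Let $\theta_p=4\pi$ and $0<\vartheta<\pi/2$. Let $V$ be spanned by the vector whose only nonzero coordinates are $v_{p,0}=\cos\vartheta$ and $v_{p,1}=\sin\vartheta$. Then $\alpha=\frac12$, $\ell=0$, $\kappa=\sin^2\vartheta$ and $\det M_L=-4\pi\cos^2\vartheta$. Hence
\[
{\det}^*_\zeta(\dL,\dF)=-4\pi\cot^2\vartheta/\Area(X).
\]
On a Euclidean surface, $\zeta(s,\dL)$ is then holomorphic at $0$ although the domain contains logarithms. So regularity of the extension is not necessary for regularity of the zeta function, contrary to a remark in \cite[Section 5.2]{HK}.
\end{eg}

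\begin{eg}[The Krein--von Neumann extension]
This extension has kernel $\ker\Delta^*$ and corresponds to $V=\e^\perp$, $B=\Pi\mathsf S|_V$. Here $\ell=\#\mathcal P-1$, so it is not regular when there are at least two conical points. We have $M_L=0$. Let $(v^i)$ be an orthonormal basis of $\e^\perp$, and let $U_i$ be $U_{v^i}$ minus its mean value. Then
\[
{\det}^*_\zeta(\dL,\dF)=(2e^\gamma)^{\#\mathcal P-1}\,\det\big(\ip{U_i}{U_k}\big)\prod_{\nu_j>0}c_{\nu_j}^{-1}.
\]
\end{eg}

\subsection{A metric with bounded conformal factor}
We end by showing that the continuity assumption in Example \ref{eg:surf} cannot be weakened to boundedness.

\begin{prop}
There are a conformal metric, smooth on $X_0$ and bi-Lipschitz equivalent to a Euclidean conical metric, and a regular extension for which the limit in Theorem \ref{thm:main}(iii) does not exist for any value of $\ell$.
\end{prop}

\begin{proof}
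Take a Euclidean surface with a point $p$ of angle $4\pi$. Change the metric near $p$ so that $m(x)=\exp(\sin\ln x)$ for large $x$. Let $V$ be the coordinate line of $(p,1)$, so that $\nu=\frac12$ and $c_\nu=1$. Section 3 uses only that $m$ is bounded above and away from $0$.

Repeat the proof of Proposition \ref{prop:high} with $U=\chi\mathsf K^{t'}$, where $t'=t\,m(\tau)$. As $q=0$ and $w=0$, only $R_1$ and $R_5$ occur, and $m-1$ is replaced by $m-m(\tau)$ in $R_5$. For each fixed $y$ we have $m(\tau+y)-m(\tau)\to0$, so the estimate \eqref{eq:R5} again gives $R_5(f)=o(t^{1/4})\|f\|_t$. Therefore
\[
\frac d{dt}D(-t)=\|G_{p,1}(-t)\|^2\sim\tfrac12m(\tau)^{1/2}t^{-1/2}.
\]
Since $m'(x)\to0$, integration gives $D(-t)\sim(t\,m(\tau))^{1/2}$.

In particular $D(-t)>0$ for large $t$, so Proposition \ref{prop:krein}, \eqref{eq:conv} and \eqref{eq:Zconv} still hold, and $Z-Z_0$ is holomorphic at $0$. Now
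\[
(\varrho*\Xi)(y)=\tfrac12y+\tfrac12\sin\ln(y/2)-\ln D(-t_0)+o(1),
\]
and \eqref{eq:Zconv} gives, as $s\downarrow0$,
\[
\frac{Z_0(s)-\frac12}{s}=\frac12\Im\big(\Gamma(1+i)(2s)^{-i}\big)-\ln D(-t_0)+o(1).
\]
The right-hand side is bounded and has no limit. Hence $Z(s)+\ell s\ln s$ has no right derivative at $0$, whatever $\ell$ is, and its derivative cannot converge as $s\downarrow0$.
\end{proof}

\end{document}
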